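\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\C}{\mathcal{C}}
\newcommand{\ZM}{\mathrm{ZM}}
\DeclareMathOperator{\dom}{dom}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title[Zigzag Maps and the Action on Paths]{On zigzag maps and the action of an inverse semigroup on its paths}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Donsig, Gensler, King, Milan, and Wdowinski that describes, by three axioms, the inverse semigroups of zigzag maps on left cancellative categories. The required isomorphism is the Wagner--Preston representation restricted to the set of paths.
\end{abstract}

\maketitle

\section{Introduction}

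A left cancellative small category $\C$ acts on itself by partial bijections, and these generate an inverse semigroup $\ZM(\C)$ of zigzag maps. Such maps underlie the $C^*$-algebras studied by Spielberg \cite{Spielberg} and by B\'edos, Kaliszewski, Quigg, and Spielberg \cite{BKQS}. When $\C$ consists of the finite paths in a directed graph, one obtains a graph inverse semigroup in the sense of Ash and Hall \cite{AshHall}. An abstract description of that class was found by Jones and Lawson \cite{JonesLawson}.

The general case was settled by Donsig, Gensler, King, Milan, and Wdowinski \cite[Theorem 5.11]{DGKMW}. In an inverse semigroup $S$ with zero, call $x$ a \emph{path} if $x^*x$ is a maximal idempotent, and let $P_s$ be the set of paths $x$ with $xx^* \leq s^*s$. Their theorem says that $S$ is isomorphic to some $\ZM(\C)$ exactly when the following hold:
\begin{enumerate}
\item[(Z1)] each nonzero idempotent is below exactly one maximal idempotent,
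\item[(Z2)] $S$ is generated by its paths, and
\item[(Z3)] if $P_s = P_t$ and $sx = tx$ for every $x \in P_s$, then $s = t$.
\end{enumerate}

In this paper we give a simpler proof, completed in Theorem \ref{thm:main}. Let each $s \in S$ act on the paths by $x \mapsto sx$, with domain $P_s$. By (Z1) the paths form a category $\C$, and each path acts as the corresponding generator of $\ZM(\C)$. By (Z2) the image of the action is then $\ZM(\C)$. Finally, (Z3) is the statement that the action is faithful.

The only earlier proof we know is the one in \cite{DGKMW}. It writes each nonzero element as an alternating word $a_1^*b_1 \cdots a_n^*b_n$ in paths and defines the isomorphism on such words. Most of its work goes into showing that the choice of word does not matter, by computing the intersections of principal right ideals of $\C$ and then the domain of an arbitrary zigzag map \cite[Lemmas 5.8 and 5.9, Proposition 5.10]{DGKMW}. A similar plan was later followed for Markov shifts in \cite{BDMS}. Our map is defined on elements, so these three steps are not needed. They are replaced by one computation with a product of two elements (Lemma \ref{lem:action}). For the necessity of the axioms we shorten the argument of \cite{DGKMW}. We keep its key identity (Lemma \ref{lem:translate}), but do not need to determine all the paths of $\ZM(\C)$.

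The action we use is classical. It is the representation of Wagner \cite{Wagner} and Preston \cite{Preston} restricted to a union of $\mathcal{L}$-classes, that is, a sum of Sch\"utzenberger representations. Recovering an inverse monoid from its one-sided units goes back to Clifford \cite{Clifford}, and was pursued through inverse hulls by, among others, McAlister \cite{McAlister} and Cherubini and Petrich \cite{CherubiniPetrich}; see \cite{GhrodaGould} for the history. In particular, \cite{DGKMW} credits \cite{CherubiniPetrich} with the model for (Z3). Our contribution is the observation that the classical action proves the whole theorem, however many maximal idempotents there are. None of the results cited above is used in the proof.

\section{Preliminaries}

A semigroup $S$ is \emph{inverse} if, for every $s \in S$, the equations $sts = s$ and $tst = t$ have exactly one common solution $t = s^*$. We use the basic facts that $s^{**} = s$, that $(st)^* = t^*s^*$, and that idempotents commute. Idempotents are ordered by $e \leq f$ when $fe = e$. For $x \in S$ and an idempotent $e$,
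\begin{equation}\label{eq:order}
 xx^* \leq e \iff ex = x,
\end{equation}
as one sees by multiplying $exx^* = xx^*$ on the right by $x$, and $ex = x$ on the right by $x^*$.

All our inverse semigroups have a zero. A \emph{maximal idempotent} is a maximal element of the set of nonzero idempotents. A subset $A$ \emph{generates} $S$ if every nonzero element of $S$ is a product of elements of $A$ and their inverses.

The partial bijections of a set $X$ form an inverse semigroup $I(X)$, in which $fg$ is defined at $x$ when $x \in \dom g$ and $g(x) \in \dom f$, with value $f(g(x))$. Its zero is the empty map. Its idempotents are the identity maps of subsets of $X$, ordered by inclusion.

We identify a small category $\C$ with its set of arrows, and its objects with the identity arrows. The source and range of $\alpha$ are written $d(\alpha)$ and $r(\alpha)$, so that $\alpha\beta$ exists when $d(\alpha) = r(\beta)$. Let $\alpha\C$ be the set of all such products $\alpha\beta$. For an object $v$ we have $v\C = \{\beta : r(\beta) = v\}$, so the sets $v\C$ are nonempty and partition $\C$. We call $\C$ a \emph{left cancellative small category}, or LCSC, if $\alpha\beta = \alpha\gamma$ forces $\beta = \gamma$. The empty category is allowed.

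\section{Zigzag maps and their generators}

Let $\C$ be an LCSC. Each $\alpha \in \C$ gives an element of $I(\C)$,
\[
 \tau_\alpha : d(\alpha)\C \to \alpha\C, \qquad \tau_\alpha(\beta) = \alpha\beta.
\]
A \emph{zigzag} is a tuple $(\alpha_1, \beta_1, \dots, \alpha_n, \beta_n)$ of arrows with $r(\alpha_i) = r(\beta_i)$ for all $i$ and $d(\beta_i) = d(\alpha_{i+1})$ for $i < n$. Its \emph{zigzag map} is
\[
 \tau_{\alpha_1}^{-1}\tau_{\beta_1} \cdots \tau_{\alpha_n}^{-1}\tau_{\beta_n}.
\]
Let $\ZM(\C)$ be the set of zigzag maps together with $0$. A \emph{zigzag inverse semigroup} is a semigroup isomorphic to some $\ZM(\C)$. We need two known facts, and include their proofs.

\begin{lem}\label{lem:generate}
$\ZM(\C)$ is an inverse subsemigroup of $I(\C)$, and the maps $\tau_\alpha$ generate it.
\end{lem}
\begin{proof}
The zigzag $(r(\alpha), \alpha)$ has map $\tau_\alpha$, and reversing a zigzag inverts its map. Consider the product of the maps of zigzags $(\dots, \beta)$ and $(\alpha, \dots)$. If $d(\beta) = d(\alpha)$, it is the map of the concatenated zigzag. Otherwise it has the factor $\tau_\beta\tau_\alpha^{-1} = 0$. Generation is immediate from the definition.
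\end{proof}

The next identity appears in the proof of \cite[Theorem 5.5]{DGKMW}.

\begin{lem}\label{lem:translate}
If $\phi \in \ZM(\C)$ and $\alpha \in \dom\phi$, then $\phi\tau_\alpha = \tau_{\phi(\alpha)}$.
\end{lem}
\begin{proof}
Whenever $d(\beta) = r(\gamma)$ we have $\tau_\beta\tau_\gamma = \tau_{\beta\gamma}$ and $\tau_\beta^{-1}\tau_{\beta\gamma} = \tau_\gamma$. This is the claim for $\phi = \tau_\beta$ and for $\phi = \tau_\beta^{-1}$. If the claim holds for $\phi$ and $\psi$, then it holds for $\phi\psi$, because
\[
 \phi\psi\tau_\alpha = \phi\tau_{\psi(\alpha)} = \tau_{\phi(\psi(\alpha))} \quad \text{for } \alpha \in \dom(\phi\psi). \qedhere
\]
\end{proof}

\section{The action of an inverse semigroup on its paths}

Let $S$ be an inverse semigroup with zero. The two definitions in this section come from \cite{DGKMW}.

\begin{defn}
The set of \emph{paths} of $S$ is
\[
 P = \{x \in S : x^*x \text{ is a maximal idempotent}\}.
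\]
The set of \emph{domain paths} of $s \in S$ is $P_s = \{x \in P : xx^* \leq s^*s\}$.
\end{defn}

By \eqref{eq:order}, a path $x$ belongs to $P_s$ if and only if $s^*sx = x$. Define
\[
 \lambda_s(x) = sx \quad \text{for } x \in P_s.
\]
The following is the usual Wagner--Preston computation, carried out on $P$.

\begin{lem}\label{lem:action}
The map $\lambda : s \mapsto \lambda_s$ is a homomorphism $S \to I(P)$ that preserves inverses and zero.
\end{lem}
\begin{proof}
If $x \in P_s$, then
\begin{equation}\label{eq:source}
 (sx)^*(sx) = x^*(s^*sx) = x^*x,
\end{equation}
so $sx$ is a path. It lies in $P_{s^*}$ because $ss^*sx = sx$, and $\lambda_{s^*}(sx) = s^*sx = x$. The same holds with $s$ and $s^*$ exchanged, so $\lambda_s$ and $\lambda_{s^*}$ are mutually inverse elements of $I(P)$. Paths are nonzero, so $\lambda_0 = 0$.

Both $\lambda_{st}$ and $\lambda_s\lambda_t$ send $x$ to $stx$. Equality of their domains amounts to
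\[
 t^*s^*stx = x \iff \bigl(\, t^*tx = x \ \text{ and } \ s^*stx = tx \,\bigr).
\]
The equations on the right give $t^*(s^*stx) = t^*tx = x$. Conversely, let $x = t^*s^*stx$. Then $t^*tx = x$, since $t^*tt^* = t^*$, and
\[
 tx = (tt^*)(s^*s)tx = (s^*s)(tt^*)tx = s^*stx. \qedhere
\]
\end{proof}

\begin{defn}
Suppose that $S$ satisfies (Z1). The \emph{path category} $\C(S)$ has the paths as arrows and the maximal idempotents as objects. For a path $a$, put $d(a) = a^*a$ and let $r(a)$ be the maximal idempotent above $aa^*$. Composable arrows are multiplied in $S$.
\end{defn}

In \cite{DGKMW} the arrow $a$ is written as the pair $(r(a), a)$. We drop the redundant first coordinate, so that $\lambda(S)$ and $\ZM(\C(S))$ will both be subsets of $I(P)$.

\begin{prop}\label{prop:category}
If $S$ satisfies \textup{(Z1)}, then $\C(S)$ is an LCSC, and $\tau_a = \lambda_a$ for every path $a$.
\end{prop}
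\begin{proof}
For a path $x$ and a maximal idempotent $e$, (Z1) and \eqref{eq:order} give
\begin{equation}\label{eq:range}
 r(x) = e \iff ex = x.
\end{equation}
Taking $e = a^*a$, we see that the pair $(a,x)$ is composable exactly when $x \in P_a$, and that its composite is then the path $\lambda_a(x)$. In that case $d(ax) = d(x)$ by \eqref{eq:source}, and $r(ax) = r(a)$ by \eqref{eq:range}, since $r(a)ax = ax$. Each maximal idempotent $e$ is a path with $d(e) = r(e) = e$, and $r(a)a = a = a\,d(a)$. Associativity is inherited from $S$. Thus $\C(S)$ is a category in which left multiplication by $a$ is the partial map $\lambda_a$. That map is injective, so $\C(S)$ is left cancellative and $\tau_a = \lambda_a$.
\end{proof}

\section{The Characterization of Zigzag Inverse Semigroups}

We begin with the necessity of the three axioms.

\begin{prop}\label{prop:necessary}
Conditions \textup{(Z1)}, \textup{(Z2)}, and \textup{(Z3)} hold in $\ZM(\C)$ for every LCSC $\C$.
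\end{prop}
\begin{proof}
For an object $v$, the map $\tau_v$ is the identity on $v\C$. These sets partition $\C$, and the domain of a zigzag map lies in one of them, namely $d(\beta_n)\C$. So every nonzero idempotent is below exactly one $\tau_v$. It follows that the $\tau_v$ are precisely the maximal idempotents, and that (Z1) holds. Each $\tau_\alpha$ is a path, as $\tau_\alpha^{-1}\tau_\alpha = \tau_{d(\alpha)}$, so Lemma \ref{lem:generate} gives (Z2).

For (Z3), suppose that $P_\phi = P_\psi$ and that $\phi x = \psi x$ for all $x$ in this set. Let $\alpha \in \dom\phi$. Applying Lemma \ref{lem:translate} twice gives
\[
 \phi^{-1}\phi\tau_\alpha = \phi^{-1}\tau_{\phi(\alpha)} = \tau_\alpha.
\]
Hence $\tau_\alpha \in P_\phi$, and so $\phi\tau_\alpha = \psi\tau_\alpha$. Evaluating at $d(\alpha)$ shows that $\alpha \in \dom\psi$ and $\psi(\alpha) = \phi(\alpha)$. Thus $\psi$ extends $\phi$, and by symmetry $\phi = \psi$.
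\end{proof}

\begin{thm}[{\cite[Theorem 5.11]{DGKMW}}]\label{thm:main}
An inverse semigroup $S$ with zero is a zigzag inverse semigroup if and only if it satisfies \textup{(Z1)}, \textup{(Z2)}, and \textup{(Z3)}. In that case $\lambda$ is an isomorphism of $S$ onto $\ZM(\C(S))$.
\end{thm}
\begin{proof}
The axioms are invariant under isomorphism, so they are necessary by Proposition \ref{prop:necessary}. Conversely, let $S$ satisfy them. By Lemma \ref{lem:action} and (Z2), $\lambda(S)$ is the inverse subsemigroup of $I(P)$ consisting of $0$ and all products of the maps $\lambda_a$, $a \in P$, and their inverses. By (Z1) and Proposition \ref{prop:category}, $\lambda_a = \tau_a$, so $\lambda(S) = \ZM(\C(S))$ by Lemma \ref{lem:generate}. Finally, $\lambda_s = \lambda_t$ means that $P_s = P_t$ and $sx = tx$ for all $x \in P_s$, so $\lambda$ is injective by (Z3).
\end{proof}

Two further statements of \cite{DGKMW} follow at once.

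\begin{rem}
Condition (Z3) was used only for injectivity. Under (Z1) and (Z2) alone, $\ZM(\C(S))$ is therefore isomorphic to the quotient of $S$ by the congruence $\{(s,t) : \lambda_s = \lambda_t\}$. This is stated without proof in \cite[Remark 5.7]{DGKMW}.
\end{rem}

\begin{rem}
An LCSC $\C$ can be recovered from $\ZM(\C)$. A path $\phi$ of $\ZM(\C)$ has domain $v\C$ for some object $v$, so $\phi = \phi\tau_v = \tau_{\phi(v)}$ by Lemma \ref{lem:translate}. Also, $\alpha$ is the value of $\tau_\alpha$ at the only object in its domain. Thus $\alpha \mapsto \tau_\alpha$ is a bijection of $\C$ onto the path category of $\ZM(\C)$. It preserves sources, ranges, and products, so it is an isomorphism of categories.
\end{rem}

\end{document}
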